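\documentclass[reqno,12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\step#1{\medskip\noindent{\bf\boldmath #1}\par\nobreak}

\begin{document}

\title[The remaining cases of the $(-1)$--enumeration]{The remaining cases of Kuperberg's $(-1)$--enumeration of plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the cases of Kuperberg's $(-1)$--enumeration of plane partitions with complementation symmetry that were left open by Eisenk\"olbl. For cyclically symmetric self--complementary plane partitions we show that a refined $(-1)$--enumeration is the characteristic polynomial of the Pascal matrix, which proves that the undetermined sign is always $+1$. We also determine the sign for self--complementary plane partitions in a box with an odd side. For symmetric transpose--complementary plane partitions in a box $a\times a\times 2b$ with $a$ odd we give a Pfaffian whose entries are closed expressions in Catalan numbers, and we prove that a product formula in $b$ exists if and only if $a\le5$.
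\end{abstract}
\maketitle

\section{Introduction}

We identify a plane partition in the box $a\times b\times c$ with an order ideal $P$ of $\{1,\dots,a\}\times\{1,\dots,b\}\times\{1,\dots,c\}$, and we call the points of the box cubes. By MacMahon's formula, the number of these plane partitions is
$$B(a,b,c)=\prod_{i=1}^a\frac{(c+i)_b}{(i)_b},\qquad (x)_n=x(x+1)\cdots(x+n-1).$$
We say that $P$ is
\begin{itemize}
\item \emph{symmetric} if it is invariant under $(i,j,k)\mapsto(j,i,k)$,
\item \emph{cyclically symmetric} if it is invariant under $(i,j,k)\mapsto(j,k,i)$,
\item \emph{self--complementary} if $(i,j,k)\mapsto(a+1-i,b+1-j,c+1-k)$ exchanges $P$ with its complement in the box,
\item \emph{transpose--complementary} if $a=b$ and $(i,j,k)\mapsto(a+1-j,a+1-i,c+1-k)$ exchanges $P$ with its complement.
\end{itemize}

Six of Stanley's ten symmetry classes \cite{Stan} involve a complementation. In these classes every orbit of cubes falls into two halves, exactly one of which belongs to $P$. Fix a member $P_0$ of the class, and let $n(P)$ be the number of half orbits that lie in $P$ but not in $P_0$. The \emph{$(-1)$--enumeration} of the class is $\sum_P(-1)^{n(P)}$. We choose $P_0$ as in \cite{E1,E2}. For the cyclically symmetric classes, whose box is $2\al\times2\al\times2\al$, it consists of the cubes with at least two coordinates $\le\al$. For the other classes it is the half box obtained by bisecting a side of even length (the third side in the transpose--complementary classes).

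Kuperberg \cite{Ku} introduced this problem, conjectured that the answer is always a product formula, and solved the transpose--complementary case. Eisenk\"olbl \cite{E1} found product formulas for the cyclically symmetric transpose--complementary and the totally symmetric self--complementary classes. She did the same for the self--complementary and the symmetric transpose--complementary classes when all sides are even. Three cases remained incomplete.
\begin{itemize}
\item For cyclically symmetric self--complementary plane partitions, Kuperberg determined the answer up to sign \cite[Theorem~7]{E1}. Small cases suggested that the sign is always $+1$.
\item For self--complementary plane partitions in a box with an odd side, Eisenk\"olbl later found the answer, again up to sign \cite{E2,E3}.
\item For symmetric transpose--complementary plane partitions with two odd sides, \cite[Theorem~3]{E1} exhibits some linear factors and leaves a polynomial factor undetermined. It is observed there that no product formula seems to exist.
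\end{itemize}
We deal with these cases in turn.

For a cyclically symmetric self--complementary plane partition $P$ and $1\le k\le\al$, let $a_k$ be the number of $i>k$ with $(i,k,k)\in P$. Let $e(P)$ be the number of odd $a_k$ minus the number of even $a_k$.

\begin{theorem}\label{th:cssc}
Summing over the cyclically symmetric self--complementary plane partitions in the box $2\al\times2\al\times2\al$, we have
\begin{equation}\label{eq:cssc}
\sum_P(-1)^{n(P)}(\theta+\theta^{-1})^{e(P)}
=\det_{0\le p,q<\al}\left(\theta\,\delta_{pq}+\theta^{-1}\binom{p+q}{p}\right).
\end{equation}
This is a monic polynomial in $\theta+\theta^{-1}$ with nonnegative coefficients. The $(-1)$--enumeration of the class equals
$$+\prod_{k=0}^{\al-1}\frac{(3k+1)!}{(\al+k)!}.$$
\end{theorem}

The determinant in \eqref{eq:cssc} is a familiar one. At $\theta=1$ it counts the cyclically symmetric plane partitions in the box $\al\times\al\times\al$ \cite{An}, and it is evaluated in \cite{CEKZ} whenever $\theta^2$ is a sixth root of unity.

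Let $SC(a,b,c)$ be the number of self--complementary plane partitions in the box $a\times b\times c$. It is symmetric in $a,b,c$, and by \cite{Stan} it equals
\begin{equation}\label{eq:stan}
\begin{cases}
B(\frac a2,\frac b2,\frac c2)^2&\text{for $a,b,c$ even,}\\
B(\frac a2,\frac{b+1}2,\frac{c-1}2)B(\frac a2,\frac{b-1}2,\frac{c+1}2)&\text{for $a$ even and $b,c$ odd,}\\
B(\frac{a+1}2,\frac b2,\frac c2)B(\frac{a-1}2,\frac b2,\frac c2)&\text{for $a$ odd and $b,c$ even,}\\
0&\text{for $a,b,c$ odd.}
\end{cases}
\end{equation}
The main theorem of \cite{E2} is the following statement up to sign.

\begin{theorem}\label{th:sc}
The $(-1)$--enumeration of self--complementary plane partitions in the box $a\times b\times c$ equals
\begin{align*}
SC\left(\tfrac a2,\tfrac{b+1}2,\tfrac{c-1}2\right)SC\left(\tfrac a2,\tfrac{b-1}2,\tfrac{c+1}2\right)&\quad\text{for $a$ even and $b,c$ odd,}\\
SC\left(\tfrac{a+1}2,\tfrac b2,\tfrac c2\right)SC\left(\tfrac{a-1}2,\tfrac b2,\tfrac c2\right)&\quad\text{for $a$ odd and $b,c$ even.}
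\end{align*}
\end{theorem}

Finally, for $\al\ge1$ and $b\ge0$, let $Z(\al,b)$ be the $(-1)$--enumeration of symmetric transpose--complementary plane partitions in the box $(2\al+1)\times(2\al+1)\times2b$. Write $C_p=\frac1{p+1}\binom{2p}p$. For positive indices, put $\eps_{2p}=0$, $\eps_{2p+1}=(-1)^pC_p$, and
\begin{align}
m_{ij}&=2\,(-1)^{(j-i-1)/2}\,C_{(i+j-1)/2}\qquad\text{for $i+j$ odd},\label{eq:m1}\\
m_{2p,2q}&=(-1)^{p+q}\,\frac{(p-q)(p+1)(q+1)}{(p+q)(p+q+1)}\,C_pC_q,\label{eq:m2}\\
m_{2p+1,2q+1}&=(-1)^{p+q}\,\frac{(p-q)(4pq+3p+3q+3)}{(p+q+1)(p+q+2)}\,C_pC_q.\label{eq:m3}
\end{align}

\begin{theorem}\label{th:pf}
Let $m=(m_{ij})$ and let $\eps=(\eps_j)$ be a row vector, with all indices running from $\al$ to $\al+b-1$. Then
$$Z(\al,b)=\Pf m\quad\text{for $b$ even},\qquad
Z(\al,b)=\Pf\begin{pmatrix}0&\eps\\-{}^t\eps&m\end{pmatrix}\quad\text{for $b$ odd}.$$
\end{theorem}

For example, $Z(\al,1)=\eps_\al$, $Z(\al,2)=2C_\al$, and
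$$Z(\al,4)=4\left(C_\al C_{\al+2}-C_{\al+1}^2\right)-C_{\fl{\al/2}}C_{\fl{(\al+1)/2}}^2C_{\fl{\al/2}+1}.$$

For fixed $\al$, a quotient of products of factorials and linear factors in $b$ has only prime factors of size $O(b)$. Our last theorem rules out every formula of this kind as soon as $\al\ge3$.

\begin{theorem}\label{th:noprod}
Let $d=\al(\al+1)/2$ and $H_\al=\prod_{j=1}^\al(j)_j$. There is a monic polynomial $\Phi_\al$ of degree $d$ with integer coefficients such that
\begin{equation}\label{eq:phi}
H_\al\,Z(\al,b)=\begin{cases}\Phi_\al\left(\frac b2\right)&\text{for $b$ even,}\\[2pt]
(-1)^d\,\Phi_\al\left(-\frac{b+2\al+1}2\right)&\text{for $b$ odd.}\end{cases}
\end{equation}
We have $\Phi_1=x+1$, $\Phi_2=(x+1)(x+2)(x+3)$ and
$$\Phi_3=(x+1)(x+2)^2(x+3)(x^2+19x+30).$$
For every $\al\ge3$, the polynomial $\Phi_\al$ has at least $\max(1,\fl{\al/4})$ irrational real roots. Moreover, for every $\al\ge3$ and every constant $\gamma$, there are infinitely many even $b$ and infinitely many odd $b$ such that $Z(\al,b)$ is nonzero and has a prime factor greater than $\gamma b$.
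\end{theorem}

Together with \cite{Ku,E1,E2}, these theorems decide Kuperberg's conjecture. The $(-1)$--enumeration is an explicit nonnegative product in all cases except for symmetric transpose--complementary plane partitions in a box $a\times a\times2b$ with $a\ge7$ odd. For each such $a$ the conjecture is false. Nonnegativity can fail there too: $Z(3,b)$ is negative for odd $b\le27$ and positive for odd $b\ge29$.

We leave two questions about $\Phi_\al$ open. It is remarked in \cite{E1} that the undetermined factor seems to be irreducible in general; we prove only that it does not split into linear factors. We have also not proved that $Z(\al,b)>0$ for all even $b$. Residual polynomials of a similar kind, for other families of plane partitions, are studied by Cheng \cite{Ch}.

Theorem~\ref{th:cssc} is proved in Section~\ref{sec:cssc}, where a sum of minors is turned into a determinant by a change of basis in an exterior algebra. Theorem~\ref{th:sc} is proved in Section~\ref{sec:sc} by interpolation. Theorem~\ref{th:pf} is proved in Section~\ref{sec:stc1} by passing to complementary minors. Theorem~\ref{th:noprod} is proved in Section~\ref{sec:stc2}, where we show that the roots of $\Phi_\al$ are algebraic integers and then locate some of them strictly between consecutive integers.

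\section{Cyclically symmetric self--complementary plane partitions}\label{sec:cssc}

Throughout this section $\bar i=2\al+1-i$ and $w=\theta+\theta^{-1}$.

\step{Step 1: Restriction to one sixth of the box}
Let $\Delta$ be the set of cubes $(i,j,k)$ with $i\ge j\ge k$. The symmetry group has order six, and it maps $\Delta$ onto the six sets defined by the possible orderings of the coordinates. These sets cover the box, and any two cubes that differ by a unit vector lie together in one of them. The only pairs of distinct cubes of $\Delta$ in the same orbit are the pairs $(j,j,k)$, $(\bar k,\bar j,\bar j)$, and these lie in opposite halves of the orbit. Hence $P\mapsto I=P\cap\Delta$ is a bijection from our class onto the order ideals $I$ of $\Delta$ that satisfy
\begin{equation}\label{eq:glue}
(j,j,k)\in I\iff(\bar k,\bar j,\bar j)\notin I\qquad\text{for all }j\ge k.
\end{equation}
In particular, $(k,k,k)\in I$ if and only if $k\le\al$.

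The set $\Delta'$ of cubes with $i>j\ge k$ contains exactly one cube of each orbit off the main diagonal. We have $|P_0\cap\Delta'|=\sum_{j=1}^\al j(2\al-j)$, and so
\begin{equation}\label{eq:nP}
n(P)\equiv|I\cap\Delta'|+\binom{\al+1}2\pmod 2.
\end{equation}

\step{Step 2: From order ideals to nonintersecting lattice paths}
We use the standard encoding of totally symmetric plane partitions (cf.\ \cite{Ok,St2}). For $1\le k\le\al$, let $\lambda^{(k)}_r$ be the number of $i$ with $(i,k+r-1,k)\in I$. The set $I$ is an order ideal of $\Delta$ exactly when each $\lambda^{(k)}$ is a partition into distinct parts and
\begin{equation}\label{eq:nest}
\lambda^{(k+1)}_r\le\lambda^{(k)}_{r+1}\qquad\text{for all }k,r.
\end{equation}
The largest part of $\lambda^{(k)}$ is $a_k+1$. Let $t_k+1$ be its number of parts, and put $S=\{a_1>\dots>a_\al\}$ and $T=\{t_1>\dots>t_\al\}$.

Fix $0\le d<2\al$. The ideal $I$ meets the chains $\{(k+d,k,k)\}_k$ and $\{(k+d,k+d,k)\}_k$ in initial segments of lengths $|\{k:a_k\ge d\}|$ and $|\{k:t_k\ge d\}|$. Condition \eqref{eq:glue} matches these two chains in reverse order, so it says that the two lengths add up to $2\al-d$. This holds for all $d$ if and only if $T$ is the complement of $S$ in $\{0,\dots,2\al-1\}$.

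Represent $\lambda^{(k)}$ by the path from $(a_k,0)$ to $(0,t_k)$ whose step from abscissa $x$ to $x-1$ is $(-1,1)$ if $x$ is a part and $(-1,0)$ otherwise. Then \eqref{eq:nest} says that the paths are nonintersecting. The $k$th layer of $I$ has $|\lambda^{(k)}|-t_k-1$ cubes in $\Delta'$. Its contribution to $(-1)^{|I\cap\Delta'|}$ is therefore $(-1)^{a_k}$ times a factor $(-1)^{x-1}$ for each step $(-1,1)$ that starts at abscissa $x$. With these step weights, the paths from $(a,0)$ to $(0,t)$ have total weight
$$Y_{at}=[z^t]\prod_{x=1}^a\left(1+(-1)^{x-1}z\right).$$
Explicitly, with $L_{pq}=(-1)^q\binom pq$,
$$Y_{2p,2q}=Y_{2p+1,2q}=Y_{2p+1,2q+1}=L_{pq},\qquad Y_{2p,2q+1}=0.$$

We now apply the following lemma \cite{Li,GV}.

\begin{lemma}\label{lem:gv}
Let $A_1,\dots,A_n$ and $E_1,\dots,E_n$ be vertices of an acyclic directed graph with edge weights. Suppose that every family of $n$ vertex--disjoint paths from the $A$'s to the $E$'s joins $A_i$ to $E_i$ for all $i$. Then the total weight of these families is the determinant of the matrix of total weights of the paths from $A_i$ to $E_j$.
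\end{lemma}

By the lemma and \eqref{eq:nP}, the plane partitions with a given set $S$ have total sign $(-1)^{\binom{\al+1}2+\Sigma S}\det Y_{S,T}$. Here $\Sigma S$ is the sum of the elements of $S$, and $Y_{S,T}$ is the submatrix with rows $S$ and columns $T$.

Suppose that $S$ has $o$ odd elements, so that $T$ has $\al-o$ odd elements. Every nonzero term of $\det Y_{S,T}$ uses exactly $2o-\al=e(P)$ entries with odd row index and even column index. Let $\widetilde Y$ be obtained from $Y$ by multiplying these entries by $w$. Then the left side of \eqref{eq:cssc} equals
\begin{equation}\label{eq:sumS}
(-1)^{\binom{\al+1}2}\sum_{|S|=\al}(-1)^{\Sigma S}\det\widetilde Y_{S,S^c}.
\end{equation}

\step{Step 3: From the sum of minors to a determinant}
In the exterior algebra on $\xi_0,\dots,\xi_{2\al-1}$, let $\Omega=\sum_{a,t}\widetilde Y_{at}\,\xi_a\xi_t$ and $\xi=\xi_0\xi_1\cdots\xi_{2\al-1}$. Interleaving the increasing lists of $S$ and $S^c$ gives a permutation of sign $(-1)^{\Sigma S}$. Thus
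$$\frac{\Omega^\al}{\al!}=\sum_{|S|=\al}(-1)^{\Sigma S}\det\widetilde Y_{S,S^c}\;\xi .$$
Write $x_p=\xi_{2p}$ and $y_p=\xi_{2p+1}$, and put $u_p=x_p+\theta y_p$ and $v_p=x_p+\theta^{-1}y_p$. Then
$$x_px_q+w\,y_px_q+y_py_q=\frac{\theta\,u_pv_q-\theta^{-1}v_pu_q}{\theta-\theta^{-1}},
\qquad u_pv_p=-(\theta-\theta^{-1})\,x_py_p .$$
The first identity gives
$$\Omega=\frac1{\theta-\theta^{-1}}\sum_{p,q=0}^{\al-1}\left(\theta L_{pq}+\theta^{-1}L_{qp}\right)u_pv_q,$$
and the second then gives $\Omega^\al/\al!=(-1)^\al\det(\theta L+\theta^{-1}\,{}^tL)\,\xi$.

We have $L^2=1$ and $\det L=(-1)^{\binom\al2}$. By the Chu--Vandermonde sum, $G=L\,{}^tL$ is the Pascal matrix $\left(\binom{p+q}p\right)$. Hence $\theta L+\theta^{-1}\,{}^tL=L(\theta+\theta^{-1}G)$. The signs cancel, because $\binom{\al+1}2+\al+\binom\al2$ is even. So \eqref{eq:sumS} equals $\det(\theta+\theta^{-1}G)$, and \eqref{eq:cssc} is proved.

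\step{Step 4: Positivity}
The matrix $G$ is positive definite, and it is similar to its inverse ${}^tL\,L$. Its eigenvalues other than $1$ thus come in pairs $\lambda,\lambda^{-1}$ with $\lambda>1$. Such a pair contributes the factor
$$(\theta+\theta^{-1}\lambda)(\theta+\theta^{-1}\lambda^{-1})=w^2+(\lambda+\lambda^{-1}-2)$$
to the determinant, and an eigenvalue $1$ contributes $w$. Hence \eqref{eq:cssc} is a monic polynomial in $w$ with nonnegative coefficients, and it is positive at $w=1$. By Kuperberg's result \cite[Theorem~7]{E1}, its absolute value at $w=1$ is $\prod_{k=0}^{\al-1}(3k+1)!/(\al+k)!$. This proves Theorem~\ref{th:cssc}.

\section{Self--complementary plane partitions}\label{sec:sc}

Let $X$ be the $(-1)$--enumeration and let $E$ be the expression in Theorem~\ref{th:sc}. By \cite{E2}, we have $X=\pm E$ whenever all sides are positive. Fix two positive sides, and let the third side $\ell\ge0$ run through a residue class modulo $4$. By \eqref{eq:stan}, $E$ is a polynomial in $\ell$ on this class, and it is either always zero or always positive there.

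\step{Step 1: $X$ is a polynomial in $\ell$}
Let $j=\fl{\ell/2}$, and cut the box into $\ell$ slices perpendicular to the side $\ell$. Let $R$ consist of the last $j$ slices and, if $\ell$ is odd, a fixed choice of one cube from each complementary pair in the middle slice. Then $R$ contains one cube from each orbit, so $n(P)\equiv|P\cap R|+|P_0\cap R|\pmod2$. When $j$ increases by $2$, the number $|P_0\cap R|$ increases either by $0$ or by twice the size of half a slice. Its parity is therefore constant on the residue class.

Let $D$ be the matrix, indexed by the Young diagrams in a slice, with $D_{\mu\nu}=(-1)^{|\mu|}$ if $\mu\supseteq\nu$ and $D_{\mu\nu}=0$ otherwise. A self--complementary plane partition is determined by its last $\lceil\ell/2\rceil$ slices. Hence, for all $j\ge0$,
$$\sum_P(-1)^{|P\cap R|}=\sum_\mu c_\mu\,(D^j)_{\mu,\emptyset},$$
with coefficients $c_\mu$ that do not depend on $j$. For even $\ell$, we have $c_\mu=1$ if $\mu$ is disjoint from its image under the half turn of the slice, and $c_\mu=0$ otherwise. For odd $\ell$, we have $c_\mu=\sum_\nu(-1)^{|\nu\cap R|}$, summed over the self--complementary middle slices $\nu\supseteq\mu$.

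Since $D$ is triangular with diagonal entries $\pm1$, the matrix $D^2$ is unipotent. So the entries of $D^j$ are polynomials in $j$ on each parity class, as required.

\step{Step 2: Reduction to small boxes}
The polynomials $X$ and $E$ have the same square. Thus $X=E$ on the whole residue class, or $X=-E$ on the whole class. We may assume that $E\ne0$.

If some side is divisible by $4$, we reduce it to $0$, where $X=1$. Otherwise we reduce the sides one after another to $1$, $2$ or $3$. Among the resulting boxes, only $2\times1\times1$ and $2\times3\times3$ have $E\ne0$. For the first, $X=1$. For the second, the slice outside $P_0$ is one of the partitions
$$\emptyset,\ (1),\ (2),\ (3),\ (1,1),\ (2,1),\ (3,1),\ (1,1,1),\ (2,1,1),$$
so that $X=5-4=1$. The sign is $+1$ in all cases, and Theorem~\ref{th:sc} follows.

\section{Symmetric transpose--complementary plane partitions, I}\label{sec:stc1}

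We prove Theorem~\ref{th:pf}. Put $N=\al+b$. The Fibonacci polynomials are defined by $F_0=0$, $F_1=1$ and $F_{l+1}=tF_l+F_{l-1}$. For $l\ge1$ we have $F_l(t)=\sum_{j\ge1}f_j(l)t^{j-1}$, where
$$f_j(l)=\begin{cases}\binom{(l+j)/2-1}{j-1}&\text{for $l\equiv j\pmod2$,}\\0&\text{otherwise.}\end{cases}$$

\step{Step 1: From plane partitions to a sum of minors}
The paths in this step are those of \cite[Section~6]{E1}. We recall them in order to fix the sign.

Let $\pi_{ij}$ be the height of the stack over $(i,j)$. Then $P$ is determined by the numbers $\pi_{ij}-b$ with $i\le j$ and $i+j\le2\al+1$. They form an arbitrary shifted plane partition of shape $(2\al,2\al-2,\dots,2)$ with entries in $\{0,\dots,b\}$, and their sum is $n(P)$.

Represent the row $z_1\ge\dots\ge z_{2j}$ of length $2j$ by the path with south and east steps from $(0,z_1+j-1)$ to $(2j-1,j-1)$ whose $p$th east step has height $z_{p+1}+j-1$. The columns of the array are weakly decreasing if and only if these paths are nonintersecting. Give the weight $(-1)^y$ to a starting point or an east step of height $y$. Then the path has weight $(-1)^{z_1+\dots+z_{2j}}$.

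The paths from $(0,l-1)$ to $(2j-1,j-1)$ have total weight $(-1)^{l-j}\genfrac[]{0pt}{}{l+j-1}{2j-1}_{-1}=f_j(l)$. Here we use that the $q$--binomial coefficient $\genfrac[]{0pt}{}{n}{k}_{q}$ at $q=-1$ is $0$ if $n$ is even and $k$ is odd, and is $\binom{\fl{n/2}}{\fl{k/2}}$ otherwise. Lemma~\ref{lem:gv} yields
\begin{equation}\label{eq:minors}
Z(\al,b)=\sum_{1\le l_1<\dots<l_\al\le N}\ \det_{1\le i,j\le\al}\big(f_j(l_i)\big).
\end{equation}

Such sums are Pfaffians, by a result of Okada \cite{Ok} and Stembridge \cite{St1}.

\begin{lemma}\label{lem:ok}
Let $(X_{li})$ be an $N\times n$ matrix. For $1\le i,j\le n$ put
$$M_{ij}=\sum_{l,r}\sgn(r-l)X_{li}X_{rj},\qquad M_{0j}=-M_{j0}=\sum_lX_{lj},\qquad M_{00}=0.$$
The sum of all $n\times n$ minors of $(X_{li})$ is $\Pf_{1\le i,j\le n}(M_{ij})$ for even $n$, and $\Pf_{0\le i,j\le n}(M_{ij})$ for odd $n$.
\end{lemma}

\step{Step 2: Complementary minors}
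The matrix $(f_j(l))_{1\le l,j\le N}$ is unitriangular. Its inverse is given by the expansions $t^i=\sum_{l\ge1}g_i(l)F_l$, $0\le i<N$. Since $tF_l=F_{l+1}-F_{l-1}$, the number $g_i(l)$ is $(-1)^{(i+1-l)/2}$ times the number of walks with $i$ steps $\pm1$ from $1$ to $l$ that stay positive.

By Jacobi's theorem, each minor in \eqref{eq:minors} equals the complementary minor of the inverse matrix times $(-1)^{\sum_i(l_i+i)}$. If this sign is $-1$, then both minors vanish, because $f_j(l)=0$ for odd $l+j$. Hence $Z(\al,b)$ is the sum of all $b\times b$ minors of the matrix $(g_i(l))$ with $1\le l\le N$ and $\al\le i<N$. By Lemma~\ref{lem:ok}, Theorem~\ref{th:pf} holds with the entries
$$\eps_i=\sum_lg_i(l),\qquad m_{ij}=\sum_{l,r}\sgn(r-l)\,g_i(l)g_j(r).$$
It remains to show that these agree with the values given in the introduction.

\step{Step 3: Evaluation of the entries}
The linear form with $F_l\mapsto1$ for all $l\ge1$ maps $tF_l$ to $\delta_{l1}$. Hence $\eps_{i+1}=g_i(1)$, which is $(-1)^pC_p$ for $i=2p$ and $0$ for odd $i$.

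Let $\omega$ be the bilinear form with $\omega(F_l,F_r)=\sgn(r-l)$ for $l,r\ge1$, so that $m_{ij}=\omega(t^i,t^j)$. From $tF_r=F_{r+1}-F_{r-1}$ and $F_0=0$ we get
$$\omega(F_l,tF_r)=2\delta_{lr}+\delta_{l,r+1}+\delta_{l+1,r}-\delta_{r1}.$$
Therefore $m_{i,j+1}=K_{ij}-\eps_i\eps_{j+1}$, where
$$K_{ij}=\sum_l\big(2g_i(l)g_j(l)+g_i(l+1)g_j(l)+g_i(l)g_j(l+1)\big).$$

Let $i,j\ge1$ have the same parity. Then $\eps_i\eps_{j+1}=0$, and only the first term of $K_{ij}$ survives. Joining two walks at their common end point gives $K_{ij}=2(-1)^{(j-i)/2}C_{(i+j)/2}$. With skew--symmetry, this proves \eqref{eq:m1}.

Next, $K$ is symmetric and $m$ is skew--symmetric, so
\begin{equation}\label{eq:disp}
m_{i,j+1}+m_{i+1,j}=\eps_{i+1}\eps_j-\eps_i\eps_{j+1}.
\end{equation}
This relation for odd $i+j$ and $i,j\ge1$, together with $m_{hh}=0$, determines all entries with positive indices of equal parity. So it suffices to check that \eqref{eq:m2} and \eqref{eq:m3} satisfy it. By skew--symmetry we may take $i=2p$ and $j=2q+1$. Using $(q+2)C_{q+1}=2(2q+1)C_q$, we find that \eqref{eq:disp} reduces to the identity
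$$2(q+1-p)(p+1)(2q+1)+(p-q)(4pq+3p+3q+3)=(p+q+1)(p+q+2).$$
This completes the proof of Theorem~\ref{th:pf}.

\section{Symmetric transpose--complementary plane partitions, II}\label{sec:stc2}

We prove Theorem~\ref{th:noprod}. This time we apply Lemma~\ref{lem:ok} directly to \eqref{eq:minors}. Let $M_{ij}$, $i,j\ge0$, be the entries of that lemma for $X_{lj}=f_j(l)$, $1\le l\le N$. Let $J=\{1,\dots,\al\}$ for even $\al$ and $J=\{0,\dots,\al\}$ for odd $\al$. Then $Z(\al,b)=\Pf_{i,j\in J}(M_{ij})$.

\step{Step 1: A generating function for the entries}
For any integer $r$ put
$$Q_r(t)=\sum_{j\ge0}\binom{\fl{(r+j)/2}}{j}t^j.$$
Then $Q_{-1}=Q_0=1$ and $Q_{r+1}=tQ_r+Q_{r-1}$. It follows that $Q_{-1-r}(t)=Q_r(-t)$. It also follows that, for $r\ge0$, the polynomial $Q_r=1+t(F_1+\dots+F_r)$ has degree $r$. By the definition of $M_{ij}$,
\begin{equation}\label{eq:Msum}
M^{(N)}(s,t):=\sum_{i,j\ge0}M_{ij}s^it^j=\sum_{r=1}^N\big(Q_{r-1}(s)Q_r(t)-Q_r(s)Q_{r-1}(t)\big).
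\end{equation}
With $U=Q_{N-1}$ and $V=Q_N$, we claim that
\begin{equation}\label{eq:Mclosed}
(s+t)\,M^{(N)}(s,t)=t\,U(s)V(t)-s\,V(s)U(t)+s-t .
\end{equation}
Both sides vanish for $N=0$. Since $Q_{N-2}=V-tU$, the right side for $N-1$ is $tV(s)U(t)-sU(s)V(t)+s-t$. The difference of the right sides for $N$ and $N-1$ is thus $(s+t)(U(s)V(t)-V(s)U(t))$, which proves the claim.

We use \eqref{eq:Mclosed} to define $M^{(N)}$ for negative $N$. The computation of the difference remains valid, so $M^{(-1-N)}$ is minus the sum of the terms of \eqref{eq:Msum} with $-N\le r\le0$. From $Q_{-1-r}(t)=Q_r(-t)$ we obtain
\begin{equation}\label{eq:recip}
M^{(-1-N)}(s,t)=M^{(N)}(-s,-t).
\end{equation}

Now write $N=\al+2x$. The coefficients of $t^j$ in $U$ and $V$ have the form $\binom{x+n}j$ with integers $n$ independent of $x$. Divide \eqref{eq:Mclosed} by $s+t$, expanding in nonnegative powers of $s$. This shows that $M_{ij}=M_{ij}(x)$ is an integer--valued polynomial in $x$ of degree at most $i+j$. Its term of degree $i+j$ is found by replacing $U(t)$ and $V(t)$ with $e^{xt}$. For $i+j>0$ the coefficient of $x^{i+j}$ is therefore
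\begin{equation}\label{eq:lead}
\frac1{(i+j)!}\left(\binom{i+j-1}{i}-\binom{i+j-1}{j}\right)=\frac1{i!\,j!}\,\frac{j-i}{j+i}.
\end{equation}
By Schur's identity $\Pf\big(\frac{x_j-x_i}{x_j+x_i}\big)=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i}$ (see \cite{St1}), the coefficient of $x^d$ in $\Pf_{i,j\in J}(M_{ij}(x))$ is
$$\prod_{j=1}^\al\frac1{j!}\prod_{1\le i<j\le\al}\frac{j-i}{j+i}=\frac1{H_\al}.$$
So $\Phi_\al(x)=H_\al\Pf_{i,j\in J}(M_{ij}(x))$ is monic of degree $d$. Formula \eqref{eq:phi} holds for even $b$ by construction, and for odd $b$ by \eqref{eq:recip}.

\step{Step 2: $\Phi_\al$ has integer coefficients}
Put $h_0=1$ and $h_j=(j)_j=(2j)!/(2\cdot j!)$ for $j\ge1$. Since $\Phi_\al=\Pf_{i,j\in J}(h_ih_jM_{ij})$, it suffices to show that each $h_ih_jM_{ij}(x)$ has integer coefficients. For $i=0$ this is clear, because $j!$ divides $h_j$.

Let $i,j\ge1$, and write $M_{ij}(x)=\sum_{k\le i+j}c_k\binom xk$ with integers $c_k$. We show that $h_ih_jc_k/k!$ is an integer. By a classical result of Catalan (see \cite{Ge}), the number
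$$\frac{(2i)!\,(2j)!}{i!\,j!\,(i+j)!}=\frac{4h_ih_j}{(i+j)!}$$
is an integer. So no odd prime divides the denominator of $h_ih_j/k!$.

The exponent of $2$ in $h_ih_j$ is $i+j-2$. For $k\ge1$, the exponent of $2$ in $k!$ is at most $k-1$, with equality only if $k$ is a power of $2$. Thus $h_ih_j/k!$ is an integer unless $k=i+j$ is a power of $2$, in which case it is half an integer. In that case \eqref{eq:lead} shows that $c_k$ is a difference of two odd binomial coefficients, and so it is even.

\step{Step 3: The behaviour of $\Phi_\al$ at negative integers}

\begin{lemma}\label{lem:local}
For $1\le k\le\al/2$ we have $\Phi_\al(x)=\kappa\,(x+k)^k+O\big((x+k)^{k+1}\big)$ as $x\to-k$, with a constant $\kappa>0$.
\end{lemma}

\begin{proof}
At $x=-k$ we have $N=\al-2k\ge0$. By \eqref{eq:Msum}, all entries with an index greater than $N$ vanish at this point. The Pfaffian on the indices $i\le N$ of $J$ equals $1$ there: it is empty for $N=0$, and otherwise it is $Z(N,0)$. A perfect matching of $J$ needs at least $k$ pairs to cover the $2k$ indices greater than $N$, and it needs exactly $k$ only if it matches them among themselves. Hence the expansion in the lemma holds with
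$$\kappa=H_\al\Pf_{N<i,j\le\al}(M'_{ij}),$$
where the prime denotes the derivative with respect to $x$ at $x=-k$.

We first differentiate $U$ and $V$. Replacing $x$ by $x+1$ multiplies the column ${}^t(U,V)$ by $A^2=1+tA$, where $A=\left(\begin{smallmatrix}0&1\\1&t\end{smallmatrix}\right)$. The polynomial dependence on $x$ is thus given by the binomial series $(1+tA)^x$, and differentiation multiplies by $\log(1+tA)$. For $t=2\sinh\varphi$, the matrix $A^2$ has eigenvalues $e^{\pm2\varphi}$, and the corresponding eigenvalues of $A-t/2$ are $\pm\cosh\varphi$. So $\log(1+tA)=\psi(t)(A-t/2)$. Here, by the standard series for $\operatorname{arsinh}(y)/\sqrt{1+y^2}$,
$$\psi(t)=\frac{2\varphi}{\cosh\varphi}=\sum_{h\ge0}(-1)^h\beta_h\,t^{2h+1},\qquad
\beta_h=\frac{h!^2}{(2h+1)!}=\int_0^1\big(y(1-y)\big)^h\,dy.$$
In other words, $U'=\psi\cdot(V-tU/2)$ and $V'=\psi\cdot(U+tV/2)$.

Differentiating \eqref{eq:Mclosed} now gives $(s+t)M'(s,t)=\psi(s)R_1+\psi(t)R_2$, with the polynomials
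\begin{align*}
R_1(s,t)&=t\big(V(s)-\tfrac s2U(s)\big)V(t)-s\big(U(s)+\tfrac s2V(s)\big)U(t),\\
R_2(s,t)&=t\,U(s)\big(U(t)+\tfrac t2V(t)\big)-s\,V(s)\big(V(t)-\tfrac t2U(t)\big).
\end{align*}
The degree of $R_1$ in $t$ and the degree of $R_2$ in $s$ are at most $N+1$. Moreover,
$$\frac{R_2(-t,t)}t=U(-t)U(t)+V(-t)V(t)+\frac t2\big(U(-t)V(t)-V(-t)U(t)\big)=2.$$
Indeed, the middle expression is unchanged by $(U,V)\mapsto(V,U+tV)$, and it equals $2$ for $U=V=1$.

Expand $1/(s+t)$ in nonnegative powers of $s$. Then $\psi(s)R_1/(s+t)$ contains no power $t^j$ with $j>N$. Also, $R_2/(s+t)$ differs from $2t/(s+t)$ by a polynomial of degree at most $N$ in $s$. For $i,j>N$ we conclude that
$$M'_{ij}=[s^it^j]\,\frac{2t\,\psi(t)}{s+t}=2(-1)^i\,[t^{i+j}]\,\psi(t).$$
This vanishes for even $i+j$. For $i=N+1+2p$ and $j=N+2+2q$ it equals $2(-1)^{p+q}\beta_{N+1+p+q}$. Therefore
$$\kappa=2^kH_\al\det_{0\le p,q<k}(\beta_{N+1+p+q}).$$
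By the integral formula for $\beta_h$, this is the Gram determinant of $k$ linearly independent functions, multiplied by a positive number. So $\kappa>0$.
\end{proof}

\step{Step 4: Irrational roots and large prime factors}
Let $k$ be odd with $k+1\le\al/2$. By Lemma~\ref{lem:local}, $\Phi_\al$ is negative just to the left of $-k$ and positive just to the right of $-k-1$. It therefore has a root strictly between $-k-1$ and $-k$. By Step~2 this root is an algebraic integer, so it is irrational. There are $\fl{\al/4}$ such values of $k$, and this number is positive for $\al\ge4$.

For $\al\le3$ we determine $\Phi_\al$ by interpolation. We have $\Phi_\al(0)=H_\al$, and Lemma~\ref{lem:local} gives $\Phi_\al(-1)=0$ for $\al\ge2$. Theorem~\ref{th:pf} gives $Z(2,2)=4$, and $Z(3,b)=-1,\,10,\,-8,\,48$ for $b=1,2,3,4$. By \eqref{eq:phi}, these values determine the monic polynomials $\Phi_1$, $\Phi_2$ and $\Phi_3$, and they agree with the expressions in the theorem. The quadratic factor of $\Phi_3$ has discriminant $241$, so its roots are real and irrational.

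Thus, for every $\al\ge3$, the polynomial $\Phi_\al$ has a monic irreducible factor $f$ of degree at least $2$ with integer coefficients. We use a theorem of Nagell \cite{Na} (see also \cite{Er}): if $f$ is an irreducible integer polynomial of degree at least $2$, and $p_n$ is the largest prime factor of $f(1)f(2)\cdots f(n)$, then $p_n/n\to\infty$.

Choose $x_n\le n$ such that $p_n$ divides $f(x_n)$. Then $x_n\to\infty$, since $p_n\to\infty$. For large $n$ we have $p_n>2\gamma x_n$ and $\Phi_\al(x_n)\ne0$, and $p_n$ does not divide $H_\al$. By \eqref{eq:phi}, the prime $p_n$ then divides the nonzero integer $Z(\al,2x_n)$. The same argument, applied to $f(-x-\al)$, deals with the odd values $b=2x-1$. This finishes the proof of Theorem~\ref{th:noprod}.

\end{document}
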